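\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ech}{\operatorname{Ech}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Pd}{\operatorname{Prof}^{\downarrow}}
\newcommand{\Pu}{\operatorname{Prof}^{\uparrow}}
\newcommand{\popd}{\operatorname{Pop}^{\downarrow}}
\newcommand{\popu}{\operatorname{Pop}^{\uparrow}}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title{Echelonmotion and Projectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

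\begin{abstract}
Echelonmotion is a bijection on a finite poset, defined from a linear extension through the Bruhat decomposition of the Cartan matrix. It is known to equal rowmotion on semidistributive lattices and to exchange the numbers of lower and upper covers on modular lattices. We prove a theorem for all finite lattices that implies both results: the M\"obius-weighted count, by projectivity class, of the intervals ending at an element equals that of the intervals starting at its image. These counts give the finest block decomposition of the Cartan matrix over the incidence algebra. In an arbitrary finite lattice, we characterize the elements whose image does not depend on the linear extension. For modular lattices, we find all invariants of echelonmotion. We also show that echelonmotion is compatible with quotients of posets. As a consequence, on the Bruhat order of a finite Coxeter group, it complements descent sets and induces rowmotion on every minuscule quotient.
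\end{abstract}

\maketitle

\section{Introduction}

\subsection{Echelonmotion}
Let $R$ be a finite poset. We use complex matrices whose rows and columns are indexed by $R$. The \emph{Cartan matrix} $W$ has $W_{u,w}=1$ if $w\le u$ and $W_{u,w}=0$ otherwise. The \emph{incidence algebra} $\A$ consists of the matrices $X$ with $X_{p,q}=0$ unless $p\le q$. We regard a linear extension $\sigma$ of $R$ as a total order $\le_\sigma$, and we let $B_\sigma$ be the group of invertible matrices $X$ with $X_{p,q}=0$ unless $p\le_\sigma q$. For a bijection $\pi\colon R\to R$, let $P_\pi$ be the permutation matrix with $1$'s in the positions $(\pi(x),x)$.

\begin{definition}
For linear extensions $\sigma$ and $\tau$ of $R$, \emph{echelonmotion} $\Ech_{\sigma,\tau}$ is the bijection $\pi$ such that $W\in B_\tau P_\pi B_\sigma$. It exists and is unique by the Bruhat decomposition. We put $\Ech_\sigma=\Ech_{\sigma,\sigma}$.
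\end{definition}

The map $\Ech_\sigma$ is the one studied by Defant, Jiang, Marczinzik, Segovia, Speyer, Thomas, and Williams \cite{DJ}, who call $R$ \emph{echelon-independent} if $\Ech_\sigma$ does not depend on $\sigma$. We allow separate orders on rows and columns because they arise when one passes to a quotient.

Kl\'asz, Marczinzik, and Thomas \cite{KMT} discovered that $\Ech_\sigma$ is rowmotion on a distributive lattice. The main theorem of \cite{DJ} (Theorem~1.3 there) says that a lattice is echelon-independent exactly when it is semidistributive, and that $\Ech_\sigma$ is then Barnard's rowmotion $\Row$ \cite{Bar}. This map sends $x$ to the element whose upper covers carry the same labels as the lower covers of $x$. Two conjectures from \cite{DJ} have since been proved. Kl\'asz, Kleinau, and Marczinzik \cite{KKM} showed that Auslander regular posets are echelon-independent. Defant \cite{Def} showed that in a modular lattice, $\Ech_\sigma(x)$ has as many upper covers as $x$ has lower covers, which gives a bijective proof of Dilworth's covering theorem \cite{Dil}.

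Thus, for both semidistributive and modular lattices, echelonmotion turns information below $x$ into information above its image. Our goal is a statement of this kind with no hypothesis on the lattice.

\subsection{Profiles}
Let $L$ be a finite lattice with M\"obius function $\mu$. For $u,w\in L$, the intervals $[u\wedge w,w]$ and $[u,u\vee w]$ are called \emph{transposes} of each other. \emph{Projectivity} is the equivalence relation on intervals generated by transposition. If $L$ is not modular, then projective intervals need not be isomorphic. Write $\langle a,b\rangle$ for the class of $[a,b]$, viewed as a generator of the free abelian group on the projectivity classes.

\begin{definition}
The \emph{lower profile} and the \emph{upper profile} of $x\in L$ are
\[\Pd(x)=\sum_{a\le x}\mu(a,x)\,\langle a,x\rangle\qquad\text{and}\qquad\Pu(x)=\sum_{b\ge x}\mu(x,b)\,\langle x,b\rangle.\]
\end{definition}

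\begin{example}\label{ex}
Order the subsets $\emptyset,1,2,3,12,23,123$ of $\{1,2,3\}$ by containment. This lattice is neither semidistributive nor modular. The one-element intervals form a class $\varepsilon$, and the other classes are
\begin{gather*}
\alpha=\{[\emptyset,1],[2,12],[23,123],[\emptyset,12],[3,123]\},\qquad \beta=\{[\emptyset,2],[1,12],[3,23]\},\\
\gamma=\{[\emptyset,3],[2,23],[12,123],[\emptyset,23],[1,123]\},\qquad \eta=\{[2,123]\},\qquad \{[\emptyset,123]\}.
\end{gather*}
The profiles are as follows.
\[\begin{array}{c|ccccccc}
x&\emptyset&1&2&3&12&23&123\\\hline
\Pd(x)-\varepsilon&0&-\alpha&-\beta&-\gamma&-\beta&-\beta&\eta-\alpha-\gamma\\
\Pu(x)-\varepsilon&-\beta&-\beta&\eta-\alpha-\gamma&-\beta&-\gamma&-\alpha&0
\end{array}\]
The conclusion of Dilworth's theorem fails here, since $\emptyset$ has three upper covers and no element has three lower covers. Nevertheless, the two rows of profiles are rearrangements of each other.
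\end{example}

\subsection{Main Results}
From now on, every poset is finite.

\begin{theorem}\label{thm:main}
Let $L$ be a lattice. For all linear extensions $\sigma,\tau$ of $L$ and all $x\in L$, we have
\[\Pu(\Ech_{\sigma,\tau}(x))=\Pd(x).\]
\end{theorem}

In particular, lower and upper profiles are equidistributed on every lattice. When $L$ is modular, summing the coefficients of the classes of two-element intervals recovers the theorems of Defant and Dilworth. In Example~\ref{ex}, every echelonmotion sends $\emptyset,1,3,123$ to $123,23,12,2$, respectively, and sends $\{2,12,23\}$ onto $\{\emptyset,1,3\}$.

The profiles also describe exactly how far $W$ can be split into blocks by matrices that are triangular for all linear extensions at once.

\begin{theorem}\label{thm:blocks}
Let $L$ be a lattice. There are invertible $U,V\in\A$ such that $(V^{-1}WU)_{y,x}=0$ unless $\Pu(y)=\Pd(x)$. No finer decomposition exists: if $Z,Z'\subseteq L$ and invertible $U,V\in\A$ satisfy $(V^{-1}WU)_{y,x}=0$ whenever exactly one of $x\in Z$ and $y\in Z'$ holds, then $Z$ is a union of fibers of $\Pd$.
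\end{theorem}

We next refine the classification of echelon-independent lattices to a classification of individual elements. Put
\[\Phi_x(a)=\{z\in L:z\wedge x=a\}\qquad\text{and}\qquad\Psi_y(b)=\{z\in L:z\vee y=b\}.\]
Call $(x,y)$ a \emph{perfect pair} if $y$ is the maximum of $\Phi_x(x\wedge y)$, $x$ is the minimum of $\Psi_y(x\vee y)$, and $\mu(x\wedge y,x)\neq0$.

\begin{theorem}\label{thm:rigid}
For an element $x$ of a lattice $L$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Ech_\sigma(x)$ does not depend on $\sigma$.
\item[(ii)] $\Ech_{\sigma,\tau}(x)$ does not depend on $\sigma$ or $\tau$.
\item[(iii)] No other element of $L$ has the same lower profile as $x$.
\item[(iv)] There is $y\in L$ such that $(x,y)$ is a perfect pair.
\end{enumerate}
In this case, $\Ech_{\sigma,\tau}(x)$ is the element $y$ in \textup{(iv)}.
\end{theorem}

The main theorem of \cite{DJ} is the case in which these conditions hold for every $x$.

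\begin{corollary}\label{cor:sd}
For a lattice $L$, the following are equivalent: $L$ is semidistributive; $\Pd$ is injective; $\Ech_\sigma(j)$ is independent of $\sigma$ for every join-irreducible $j$. In this case, $\Ech_{\sigma,\tau}=\Row$ for all $\sigma$ and $\tau$.
\end{corollary}

For modular lattices, Theorem~\ref{thm:main} is also best possible. The \emph{echelon graph} of $L$ has two vertices $x_{\mathrm{in}}$ and $x_{\mathrm{out}}$ for each $x\in L$, and it has an edge between $x_{\mathrm{in}}$ and $y_{\mathrm{out}}$ if $\Ech_\sigma(x)=y$ for some $\sigma$. Two statistics $g,h$ satisfy $g=h\circ\Ech_\sigma$ for all $\sigma$ exactly when they define a function that is constant on the components of this graph. Let $\popd(x)$ be the meet of $x$ and its lower covers, and let $\popu(x)$ be the join of $x$ and its upper covers.

\begin{theorem}\label{thm:modular}
For elements $x,y$ of a modular lattice $L$, the following are equivalent.
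\begin{enumerate}
\item[(i)] The vertices $x_{\mathrm{in}}$ and $y_{\mathrm{out}}$ lie in the same component of the echelon graph.
\item[(ii)] $\Pd(x)=\Pu(y)$.
\item[(iii)] The intervals $[\popd(x),x]$ and $[y,\popu(y)]$ are projective.
\end{enumerate}
In particular, these two intervals are isomorphic whenever $y=\Ech_{\sigma,\tau}(x)$.
\end{theorem}

For comparison, the theorem in \cite{Def} says that the first interval has as many coatoms as the second has atoms. Enumerative extensions of Dilworth's theorem were given by Reuter \cite{Reu} and Kung \cite{Kun}, and we claim no novelty for the purely enumerative content of Theorem~\ref{thm:modular}.

Our last theorem goes beyond lattices. An \emph{order congruence} on a poset $R$ (see \cite{Rea}) is an equivalence relation such that each class $C$ has a minimum $\lfloor C\rfloor$ and a maximum $\lceil C\rceil$, and such that the maps sending an element to the minimum and to the maximum of its class preserve order. The \emph{quotient} is the set of classes, with $C\le C'$ if $\lfloor C\rfloor\le\lceil C'\rceil$. Lattice congruences are examples.

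\begin{theorem}\label{thm:quotient}
Let $Q$ be the quotient of a poset $R$ by an order congruence, and let $\sigma,\tau$ be linear extensions of $R$. Let $\bar\sigma$ order the classes as $\sigma$ orders their minima, and let $\bar\tau$ order them as $\tau$ orders their maxima. Then
\[\Ech_{\sigma,\tau}(\lfloor C\rfloor)=\lceil\Ech_{\bar\sigma,\bar\tau}(C)\rceil\]
for all $C\in Q$. If $Q$ is a semidistributive lattice, then this element is $\lceil\Row(C)\rceil$.
\end{theorem}

The Bruhat order on $S_6$ is not echelon-independent \cite[Remark~4.4]{DJ}. Even so, Theorem~\ref{thm:quotient} constrains echelonmotion on every Bruhat order. For a finite Coxeter system $(G,S)$ and $J\subseteq S$, let $G^J$ be the poset of minimal representatives of the cosets $xG_J$, and let $w_\circ(J)$ be the longest element of $G_J$.

\begin{corollary}\label{cor:bruhat}
Let $\sigma$ be a linear extension of the Bruhat order on $G$. For each $x\in G$, the right descent sets of $x$ and $\Ech_\sigma(x)$ are complementary in $S$, and so are their left descent sets. If $G^J$ is a semidistributive lattice, then $\Ech_\sigma(x)=\Row_{G^J}(x)\,w_\circ(J)$ for all $x\in G^J$.
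\end{corollary}

The last statement applies to all minuscule quotients, since they are distributive lattices \cite{Pro}.

\subsection{Outline}
Section~\ref{sec:background} collects the facts about lattices that we quote, and Section~\ref{sec:basics} gives tools for computing echelonmotion. Theorems~\ref{thm:main} and~\ref{thm:blocks} are proved in Section~\ref{sec:lattices}. Sections~\ref{sec:rigid}, \ref{sec:modular}, and~\ref{sec:quotients} treat perfect pairs, modular lattices, and quotients. Section~\ref{sec:conclusion} states what remains open and answers a question from \cite{DJ} about independence posets in the negative.

\section{Background}\label{sec:background}

For $x$ in a poset $R$, let $\Delta(x)=\{z:z\le x\}$ and $\nabla(x)=\{z:z\ge x\}$. We identify functions $R\to\CC$ with column vectors, so that
\[(W\rho)(u)=\sum_{w\le u}\rho(w)\qquad\text{and}\qquad(W^{-1}f)(w)=\sum_{a\le w}\mu(a,w)f(a).\]
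We write $\min_\sigma$ and $\max_\sigma$ for the first and last elements of a set in the order $\le_\sigma$. Given a chain of lower order ideals, there is a linear extension in which all of them are initial segments.

Let $L$ be a lattice. If $a<x$ and $\mu(a,x)\ne0$, then $a$ is the meet of the coatoms of $[a,x]$ \cite[Section~3.9]{Sta}. Hence, for $a\le x$,
\begin{equation}\label{eq:support}
\mu(a,x)\neq0\quad\Longrightarrow\quad a\ge\popd(x).
\end{equation}

The lattice $L$ is \emph{meet-semidistributive} if $\Phi_x(a)$ has a maximum whenever $a\le x$. It is \emph{semidistributive} if both it and its dual have this property. Write $j_*$ for the lower cover of a join-irreducible element $j$, and $m^*$ for the upper cover of a meet-irreducible element $m$.

\begin{lemma}[{\cite[Theorem~2.56]{FJN}}]\label{lem:FJN}
A lattice is meet-semidistributive if and only if $\Phi_j(j_*)$ has a maximum for each join-irreducible $j$.
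\end{lemma}

\begin{lemma}[{\cite[Sections~7--9]{DW}}]\label{lem:DW}
Let $x$ be an element of a semidistributive lattice, and let $y=\Row(x)$. Then $y$ is the maximum of $\Phi_x(\popd(x))$, $x$ is the minimum of $\Psi_y(\popu(y))$, and $\mu(\popd(x),x)=\pm1$.
\end{lemma}

The lattice $L$ is \emph{modular} if $(a\vee z)\wedge b=a\vee(z\wedge b)$ whenever $a\le b$. In a modular lattice, transposed intervals are isomorphic, and the intervals $[\popd(x),x]$ and $[x,\popu(x)]$ are complemented, hence geometric \cite{Bir}. The M\"obius function of a geometric lattice does not vanish \cite{Rot}, so in a modular lattice,
\begin{equation}\label{eq:nonzero}
\mu(\popd(x),x)\neq0\qquad\text{and}\qquad\mu(x,\popu(x))\ne0.
\end{equation}

\section{Computing Echelonmotion}\label{sec:basics}

Let $\sigma,\tau$ be linear extensions of a poset $R$. The Cartan matrix of the dual poset is $W^\top$, and transposition carries $B_\sigma$ to $B_{\sigma^*}$, where $\sigma^*$ is the reverse of $\sigma$. Thus $\Ech_{\tau^*,\sigma^*}$ on the dual poset is the inverse of $\Ech_{\sigma,\tau}$. We refer to this as \emph{duality}.

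For a nonzero vector $\rho$, let $\lead_\sigma(\rho)=\max_\sigma\{w:\rho(w)\ne0\}$. The next lemma is the usual description of the Bruhat decomposition by Gaussian elimination; compare \cite[Proposition~3.2]{DJ}.

\begin{lemma}\label{lem:lead}
We have $\Ech_{\sigma,\tau}(x)=\min_\tau\{\lead_\tau(W\rho):\lead_\sigma(\rho)=x\}$.
\end{lemma}
\begin{proof}
The group $B_\sigma$ preserves $\lead_\sigma$, and $B_\tau$ preserves $\lead_\tau$. So the right-hand side is unchanged if we replace $W$ by $P_\pi$, where $\pi=\Ech_{\sigma,\tau}$. If $\rho(x)\neq0$, then $P_\pi\rho$ is nonzero at $\pi(x)$. If $\rho$ is the indicator function of $x$, then $P_\pi\rho$ vanishes everywhere else.
\end{proof}

\begin{lemma}\label{lem:fibers}
Let $x$ be an element of a lattice. If $\Delta(x)$ is an initial segment of $\sigma$, then
\[\Ech_{\sigma,\tau}(x)=\min\nolimits_\tau\bigl\{\max\nolimits_\tau\Phi_x(a):a\le x,\ \mu(a,x)\neq0\bigr\}.\]
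\end{lemma}
\begin{proof}
We have $\lead_\sigma(\rho)=x$ exactly when $\rho$ is supported on $\Delta(x)$ and $\rho(x)\ne0$. If $\rho$ is supported on $\Delta(x)$, then $f=W\rho$ satisfies $f(z)=f(z\wedge x)$, so $f$ is constant on each set $\Phi_x(a)$. By a dimension count, every function that is constant on these sets arises in this way. Now $\rho(x)=\sum_{a\le x}\mu(a,x)f(a)$. If $\rho(x)\ne0$, then $f$ is therefore nonzero on all of some set $\Phi_x(a)$ with $\mu(a,x)\ne0$. Conversely, if $f$ is the indicator function of such a set, then $\rho(x)\neq0$. The result follows from Lemma~\ref{lem:lead}.
\end{proof}

Call $(X,Y)\in\A\times\A$ an \emph{intertwiner} if $WX=YW$. The following argument is taken from the proof of \cite[Theorem~2.1]{Def}, which Defant credits to ChatGPT~5.4~Pro. There it is applied to one intertwiner, built from the cover relations of a modular lattice.

\begin{lemma}\label{lem:diagonal}
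If $(X,Y)$ is an intertwiner and $y=\Ech_{\sigma,\tau}(x)$, then $X_{x,x}=Y_{y,y}$.
\end{lemma}
\begin{proof}
Write $W=VP_\pi U$ with $V\in B_\tau$ and $U\in B_\sigma$. Then $P_\pi(UXU^{-1})=(V^{-1}YV)P_\pi$. Since $X$ and $U$ are triangular for $\sigma$, the matrix $UXU^{-1}$ has the same diagonal as $X$. Likewise, $V^{-1}YV$ has the same diagonal as $Y$. Now compare the entries in position $(y,x)$.
\end{proof}

\section{Arbitrary Lattices}\label{sec:lattices}

We now find all intertwiners of a lattice $L$. Call a function $\Omega\colon\{(a,b):a\le b\}\to\CC$ \emph{invariant} if
\[\Omega(u\wedge w,w)=\Omega(u,u\vee w)\qquad\text{for all }u,w\in L.\]
Invariant functions are the same as homomorphisms to $\CC$ from the free abelian group on the projectivity classes, so they can be evaluated on profiles. Given $\Omega$, define $X^\Omega,Y^\Omega\in\A$ by
\[X^\Omega_{v,w}=\sum_{a\le v}\mu(a,v)\Omega(a,w)\quad(v\le w),\qquad Y^\Omega_{u,v}=\sum_{b\ge v}\mu(v,b)\Omega(u,b)\quad(u\le v).\]
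Their diagonal entries are
\begin{equation}\label{eq:diag}
X^\Omega_{x,x}=\Omega(\Pd(x))\qquad\text{and}\qquad Y^\Omega_{y,y}=\Omega(\Pu(y)).
\end{equation}

\begin{proposition}\label{prop:intertwiners}
The intertwiners of $L$ are exactly the pairs $(X^\Omega,Y^\Omega)$ with $\Omega$ invariant.
\end{proposition}
\begin{proof}
For any $X,Y\in\A$, we have
\begin{equation}\label{eq:products}
(WX)_{u,w}=\sum_{v\le u\wedge w}X_{v,w}\qquad\text{and}\qquad(YW)_{u,w}=\sum_{v\ge u\vee w}Y_{u,v}.
\end{equation}
Let $\Omega$ be invariant. Exchanging the order of summation gives
\begin{align*}
(WX^\Omega)_{u,w}&=\sum_{a\le u\wedge w}\Omega(a,w)\sum_{v\in[a,u\wedge w]}\mu(a,v)=\Omega(u\wedge w,w),\\
(Y^\Omega W)_{u,w}&=\sum_{b\ge u\vee w}\Omega(u,b)\sum_{v\in[u\vee w,b]}\mu(v,b)=\Omega(u,u\vee w).
\end{align*}
Hence $(X^\Omega,Y^\Omega)$ is an intertwiner.

Conversely, let $(X,Y)$ be an intertwiner, and put $M=WX=YW$. By \eqref{eq:products}, we have $M_{u\wedge w,w}=M_{u,w}=M_{u,u\vee w}$. So the function $\Omega(a,b)=M_{a,b}$ is invariant, and the computation above shows that $WX^\Omega=M=Y^\Omega W$. As $W$ is invertible, $X=X^\Omega$ and $Y=Y^\Omega$.
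\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $y=\Ech_{\sigma,\tau}(x)$. Proposition~\ref{prop:intertwiners}, Lemma~\ref{lem:diagonal}, and \eqref{eq:diag} show that $\Omega(\Pd(x))=\Omega(\Pu(y))$ for every invariant $\Omega$. Letting $\Omega$ range over the indicator functions of the projectivity classes gives $\Pd(x)=\Pu(y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
There are finitely many profiles, so we can choose an invariant $\Omega$ that takes distinct values on distinct profiles. Put $X=X^\Omega$ and $Y=Y^\Omega=WXW^{-1}$. For each eigenvalue $\lambda$ of $X$, choose a polynomial $e_\lambda$ such that $E_\lambda=e_\lambda(X)$ is the projection onto the generalized $\lambda$-eigenspace along the others. Put $E'_\lambda=e_\lambda(Y)$. Then $E_\lambda,E'_\lambda\in\A$ and $WE_\lambda=E'_\lambda W$.

Let $D_\lambda$ and $D'_\lambda$ be the diagonal parts of $E_\lambda$ and $E'_\lambda$. Their entries are $1$ where $X$ and $Y$, respectively, have diagonal entry $\lambda$, and are $0$ elsewhere. The matrices
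\[U=\sum_\lambda E_\lambda D_\lambda\qquad\text{and}\qquad V=\sum_\lambda E'_\lambda D'_\lambda\]
lie in $\A$ and have $1$'s on the diagonal, so they are invertible. We have $E_\lambda U=E_\lambda D_\lambda=UD_\lambda$, and similarly $E'_\lambda V=VD'_\lambda$. Therefore
\[(V^{-1}WU)D_\lambda=V^{-1}WE_\lambda U=V^{-1}E'_\lambda WU=D'_\lambda(V^{-1}WU)\]
for all $\lambda$. So the $(y,x)$ entry of $V^{-1}WU$ vanishes unless $X_{x,x}=Y_{y,y}$, that is, unless $\Pd(x)=\Pu(y)$.

Now let $Z,Z',U,V$ be as in the second assertion. Let $D$ and $D'$ be the diagonal matrices whose diagonals are the indicator functions of $Z$ and $Z'$. The hypothesis says that $(V^{-1}WU)D=D'(V^{-1}WU)$, so $(UDU^{-1},VD'V^{-1})$ is an intertwiner. The diagonal of $UDU^{-1}$ is the indicator function of $Z$. By Proposition~\ref{prop:intertwiners} and \eqref{eq:diag}, its value at $x$ depends only on $\Pd(x)$.
\end{proof}

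\section{Perfect Pairs and Semidistributive Lattices}\label{sec:rigid}

The idea in this section is that a perfect pair gives an intertwiner of rank one. The vector $\rho$ below also appears in the proof of \cite[Proposition~3.3]{DJ}.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
It is clear that (ii) implies (i).

Assume (i), and let $y$ be the common value of $\Ech_\sigma(x)$. Choose $\sigma$ so that $\Delta(x)$ and $\Delta(x)\cup\Delta(y)$ are initial segments. By Lemma~\ref{lem:fibers}, we have $y=\max_\sigma\Phi_x(a)$ for some $a$ with $\mu(a,x)\neq0$. Thus $a=x\wedge y$ and $\Phi_x(a)\subseteq\Delta(x)\cup\Delta(y)$. The only element of $\Phi_x(a)\cap\Delta(x)$ is $a$, and $a\le y$. Hence $y$ is the maximum of $\Phi_x(x\wedge y)$. By duality, echelonmotion on the dual lattice sends $y$ to $x$ for every linear extension. The same argument then shows that $x$ is the minimum of $\Psi_y(x\vee y)$. This proves (iv).

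Assume (iv), and put $a=x\wedge y$ and $b=x\vee y$. Let $f$ and $g$ be the indicator functions of $\Phi_x(a)$ and $\Psi_y(b)$, and define $\Omega(p,q)=f(p)g(q)$. If $g(w)\ne0$, then $w\ge x$, so $f(u\wedge w)=f(u)$ for all $u$. If $f(u)\ne0$, then $u\le y$, so $g(u\vee w)=g(w)$ for all $w$. It follows that
\[\Omega(u\wedge w,w)=f(u)g(w)=\Omega(u,u\vee w)\]
for all $u$ and $w$, so $\Omega$ is invariant. Let $\rho(w)=\mu(a,w)$ for $w\in[a,x]$, and let $\rho(w)=0$ otherwise. Then $(W\rho)(z)=\sum_{a\le w\le z\wedge x}\mu(a,w)=f(z)$. Consequently,
\[\Omega(\Pd(w))=g(w)\sum_{p\le w}\mu(p,w)f(p)=g(w)\rho(w).\]
Since $g$ is supported on $\nabla(x)$ and $\rho$ is supported on $\Delta(x)$, this vanishes for $w\ne x$. At $w=x$, it equals $\mu(a,x)\ne0$. This proves (iii). The dual computation shows that $\Omega(\Pu(u))=0$ for $u\neq y$, so Theorem~\ref{thm:main} forces $\Ech_{\sigma,\tau}(x)=y$.

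Finally, assume (iii). Let $\pi$ and $\pi'$ be the echelonmotions for two pairs of linear extensions, and put $w=\pi^{-1}(\pi'(x))$. Theorem~\ref{thm:main} gives $\Pd(w)=\Pu(\pi'(x))=\Pd(x)$. Hence $w=x$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sd}]
If $L$ is semidistributive, then every pair $(x,\Row(x))$ is perfect by Lemma~\ref{lem:DW}. Theorem~\ref{thm:rigid} then shows that $\Pd$ is injective and that $\Ech_{\sigma,\tau}=\Row$. By the same theorem, the second condition implies the third.

Assume the third condition. Each join-irreducible $j$ then lies in a perfect pair $(j,y)$, and $j\wedge y\in\{j_*,j\}$ by \eqref{eq:support}. If $j\le y$, then $\Psi_y(j\vee y)$ contains $\hat0$, so $j$ is not its minimum. Hence $j\wedge y=j_*$, and $y$ is the maximum of $\Phi_j(j_*)$. By Lemma~\ref{lem:FJN}, $L$ is meet-semidistributive.

Now let $m$ be meet-irreducible, and let $j$ be a minimal element of $\Psi_m(m^*)=\Delta(m^*)\setminus\Delta(m)$. Everything strictly below $j$ lies below $j\wedge m$, so $j$ is join-irreducible and $j_*=j\wedge m$. Everything strictly above $m$ lies above $j$, so $m$ is maximal in $\Phi_j(j_*)$. Thus the perfect pair starting with $j$ is $(j,m)$, and $j$ is the minimum of $\Psi_m(m^*)$. By Lemma~\ref{lem:FJN}, the dual of $L$ is meet-semidistributive as well.
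\end{proof}

\section{Modular Lattices}\label{sec:modular}

Let $L$ be modular. A \emph{foot} of an interval $[a,b]$ is a minimal element $x$ with $x\vee a=b$. A \emph{head} of $[a,b]$ is a maximal element $y$ with $y\wedge b=a$. Every interval has at least one of each. The choice of linear extension in the next proof follows that in the proof of \cite[Theorem~1.8]{DJ}.

\begin{lemma}\label{lem:foot-head}
Suppose $\mu(a,b)\ne0$. If $x$ is a foot and $y$ is a head of $[a,b]$, then $\Ech_\sigma(x)=y$ for some $\sigma$.
\end{lemma}
\begin{proof}
Put $c=x\wedge y$. Since $x\le b$, we have $c=x\wedge a$. So $[c,x]$ is a transpose of $[a,b]$, and $\mu(c,x)\neq0$. If a lower cover $w$ of $x$ did not lie above $c$, then we would have $w\vee c=x$ and hence $w\vee a=b$, contradicting the minimality of $x$. Thus $c\le\popd(x)$.

Suppose $d\le x$ and $\mu(d,x)\neq0$. Then $d\ge c$ by \eqref{eq:support}, and modularity gives $(d\vee y)\wedge x=d\vee c=d$. So $\Phi_x(d)$ intersects $\nabla(y)$. Next, suppose $z\in\Phi_x(c)\cap\nabla(y)$. Since $a\le z$, we have $z\wedge b=z\wedge(x\vee a)=c\vee a=a$, and the maximality of $y$ gives $z=y$. So $\Phi_x(c)\cap\nabla(y)=\{y\}$.

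Choose $\sigma$ with $\Delta(x)$ as an initial segment. If $y\not\le x$, then $\Delta(x)$ and $\nabla(y)$ are disjoint, and we also require $\nabla(y)$ to be a final segment. If $y\le x$, then $c=y$, so $\Phi_x(c)\subseteq\nabla(y)$. In either case, $\max_\sigma\Phi_x(c)=y$, while $\max_\sigma\Phi_x(d)\ge_\sigma y$ whenever $\mu(d,x)\neq0$. Lemma~\ref{lem:fibers} gives $\Ech_\sigma(x)=y$.
\end{proof}

\begin{lemma}\label{lem:shared}
Every foot of $[u\wedge w,w]$ is a foot of $[u,u\vee w]$.
\end{lemma}
\begin{proof}
Let $x$ be a foot of $[u\wedge w,w]$. Then $x\vee u=x\vee(u\wedge w)\vee u=w\vee u$. If $x'\le x$ and $x'\vee u=w\vee u$, then $w=(x'\vee u)\wedge w=x'\vee(u\wedge w)$, so $x'=x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modular}]
Label each vertex $z_{\mathrm{in}}$ by $\Pd(z)$ and each vertex $z_{\mathrm{out}}$ by $\Pu(z)$. Adjacent vertices have equal labels by Theorem~\ref{thm:main}, so (i) implies (ii).

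Projective intervals are isomorphic, so each class has a well-defined length. By \eqref{eq:support} and \eqref{eq:nonzero}, $\langle\popd(x),x\rangle$ is the unique longest class with a nonzero coefficient in $\Pd(x)$. Dually, $\langle y,\popu(y)\rangle$ is the unique longest class with a nonzero coefficient in $\Pu(y)$. Hence (ii) implies (iii). With Theorem~\ref{thm:main}, this also proves the last assertion.

Assume (iii), and let $\mathfrak c$ be the common class of the two intervals. Every $[a,b]\in\mathfrak c$ has $\mu(a,b)\ne0$ by \eqref{eq:nonzero}. For $I\in\mathfrak c$, consider the vertices $p_{\mathrm{in}}$ with $p$ a foot of $I$ and the vertices $q_{\mathrm{out}}$ with $q$ a head of $I$. By Lemma~\ref{lem:foot-head}, they all lie in one component $\Gamma(I)$ of the echelon graph. By Lemma~\ref{lem:shared}, $\Gamma(I)$ is the same for all $I\in\mathfrak c$. If $x'<x$, then $x'\vee\popd(x)$ lies below a lower cover of $x$. So $x$ is a foot of $[\popd(x),x]$. Dually, $y$ is a head of $[y,\popu(y)]$. This proves (i).
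\end{proof}

\section{Quotients and Bruhat Order}\label{sec:quotients}

Let $Q$ be the quotient of a poset $R$ by an order congruence, and write $[u]$ for the class of $u$. Applying the two order-preserving maps in the definition shows that
\begin{equation}\label{eq:adjoint}
\lfloor D\rfloor\le u\iff D\le[u]\qquad\text{and}\qquad w\le\lceil D\rceil\iff[w]\le D
\end{equation}
for $D\in Q$ and $u,w\in R$. In particular, $\bar\sigma$ and $\bar\tau$ are linear extensions of $Q$. Let $\overline W$ be the Cartan matrix of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
Put $x=\lfloor C\rfloor$, $y=\Ech_{\sigma,\tau}(x)$, and $C'=\Ech_{\bar\sigma,\bar\tau}(C)$. We use Lemma~\ref{lem:lead} in both posets.

First choose $\bar\rho\colon Q\to\CC$ with $\lead_{\bar\sigma}(\bar\rho)=C$ and $\lead_{\bar\tau}(\overline W\bar\rho)=C'$. Define $\rho(\lfloor D\rfloor)=\bar\rho(D)$ for $D\in Q$, and let $\rho$ vanish elsewhere. Then $\lead_\sigma(\rho)=x$. By \eqref{eq:adjoint}, we have $(W\rho)(u)=(\overline W\bar\rho)([u])$, so $\lead_\tau(W\rho)=\lceil C'\rceil$. Hence $y\le_\tau\lceil C'\rceil$.

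Next choose $\rho\colon R\to\CC$ with $\lead_\sigma(\rho)=x$ and $\lead_\tau(W\rho)=y$, and define $\bar\rho(D)=\sum_{w\in D}\rho(w)$. The elements of $C\setminus\{x\}$ and of all classes $D>_{\bar\sigma}C$ come after $x$ in $\sigma$, so $\lead_{\bar\sigma}(\bar\rho)=C$. Thus $\overline W\bar\rho$ is nonzero at some $D\ge_{\bar\tau}C'$. By \eqref{eq:adjoint}, we have $(\overline W\bar\rho)(D)=(W\rho)(\lceil D\rceil)$. Hence $y\ge_\tau\lceil D\rceil\ge_\tau\lceil C'\rceil$.

We conclude that $y=\lceil C'\rceil$. The last assertion follows from Corollary~\ref{cor:sd}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bruhat}]
Each coset $xG_J$ has a minimum $x^J$ and a maximum $x^Jw_\circ(J)$, and the map $x\mapsto x^J$ preserves Bruhat order \cite[Proposition~2.5.1]{BB}. Left multiplication by the longest element of $G$ reverses Bruhat order and permutes the cosets, so the map $x\mapsto x^Jw_\circ(J)$ also preserves order. The cosets therefore form an order congruence with quotient $G^J$, and the last statement follows from Theorem~\ref{thm:quotient}.

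Now take $J=\{s\}$. By Theorem~\ref{thm:quotient}, the bijection $\Ech_\sigma$ maps the set of coset minima onto the set of coset maxima. That is, $s$ is a right descent of $\Ech_\sigma(x)$ exactly when it is not a right descent of $x$. The cosets $G_Jx$ give the statement about left descents in the same way.
\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

\subsection{Components of the Echelon Graph}
Profiles distinguish the components of the echelon graph when $L$ is semidistributive or modular. Theorem~\ref{thm:blocks} shows that they always distinguish the blocks of the Cartan matrix, but we have not settled the following stronger statement.

\begin{question}
In an arbitrary lattice, does $\Pd(x)=\Pu(y)$ imply that $x_{\mathrm{in}}$ and $y_{\mathrm{out}}$ lie in the same component of the echelon graph?
\end{question}

\subsection{Echelon-Independent Posets}
We do not solve \cite[Problem~8.1]{DJ}, which asks for a classification of echelon-independent posets. Its analogue for two linear extensions has a short algebraic answer.

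\begin{proposition}
For a poset $R$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\Ech_{\sigma,\tau}$ does not depend on $\sigma$ or $\tau$.
\item[(ii)] $V^{-1}WU$ is a permutation matrix for some invertible $U,V\in\A$.
\item[(iii)] The product of $R$ with the chain $\{0<1\}$ is echelon-independent.
\end{enumerate}
\end{proposition}
\begin{proof}
Assume (i), with common value $\pi$. For $x\in R$, apply Lemma~\ref{lem:lead} with $\Delta(x)$ initial in $\sigma$ and $\Delta(\pi(x))$ initial in $\tau$. This gives a vector $\rho_x$ such that the supports of $\rho_x$ and $W\rho_x$ have maximum elements $x$ and $\pi(x)$. Let $\rho_x$ be column $x$ of $U$, and let $W\rho_x$ be column $\pi(x)$ of $V$. Then $WU=VP_\pi$, which proves (ii).

Condition (ii) holds for a chain, passes to products by taking Kronecker products, and implies echelon-independence. So (ii) implies (iii).

Finally, let $\lambda$ list $R\times\{0\}$ according to $\sigma$ and then $R\times\{1\}$ according to $\tau$. Lemma~\ref{lem:lead} gives $\Ech_\lambda(x,0)=(\Ech_{\sigma,\tau}(x),1)$, so (iii) implies (i).
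\end{proof}

For lattices, these conditions are equivalent to echelon-independence by Theorem~\ref{thm:rigid}. We leave open whether this is true for all posets.

\subsection{Independence Posets}
In \cite[Question~8.4]{DJ}, it is asked whether certain linear extensions of an independence poset make echelonmotion equal to rowmotion. In general, no linear extension does. The elements of the independence poset of an acyclic directed graph are certain pairs $(\mathcal D,\mathcal U)$ of independent sets, and rowmotion sends $(\mathcal D,\mathcal U)$ to the pair with second component $\mathcal D$ \cite{TW}. The poset for the path $4\to3\to2\to1$ is drawn in \cite[Figure~3]{TW}. If we name each element by its first component, then the cover relations are
\[\emptyset\lessdot1\lessdot2\lessdot13\lessdot24,\qquad\emptyset\lessdot3\lessdot4\lessdot14\lessdot24,\qquad1\lessdot14,\qquad3\lessdot13.\]
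The minimum $\hat0$ is the pair $(\emptyset,\{1,3\})$, so $\Row^{-1}(\hat0)$ is the element $13$. On the other hand, $\mu(\hat0,\hat1)=-1$. The vector $\rho=\mu(\hat0,\cdot)$ thus has $\lead_\sigma(\rho)=\hat1$, and $W\rho$ is the indicator function of $\hat0$. By Lemma~\ref{lem:lead}, $\Ech_\sigma^{-1}(\hat0)$ is the element $\hat1=24$ for every $\sigma$.

\end{document}
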